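\documentclass[prd,amsmath,amssymb]{revtex4-1}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\N{\mathcal{N}}
\def\xx{\langle\xi^{2}\rangle}

\begin{document}
\title{Optimal limit on the pion distribution amplitude for an arbitrary quark self-energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the dynamical quark-loop approach the pion distribution amplitude (DA) is
determined by the quark self-energy and the quark-pion vertex. A limit on its
flatness, $\xx<0.329$, has been inferred from one hard self-energy. We prove a
limit that holds for every smooth non-increasing self-energy with finite
$f_\pi$, and for every vertex bounded by the geometric mean of the two quark
masses: $\xx\le 1/3-N_cM_E^2/(576\pi^2f_\pi^2)$, where $M_E$ is the Euclidean
constituent mass. The number $1/3$ is optimal, so that $0.329$ is not a
universal limit. A second inequality needs the self-energy at a single
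momentum. A mass of $250$ MeV at $500$ MeV gives $\xx<0.288$, whatever the
ultraviolet behavior. For the same class we bound the photon-pion transition
form factor at all $Q^2$, and show that it cannot have the logarithmic growth
of a flat DA. We also correct the end-point exponent of the hard solution.
\end{abstract}
\maketitle

The BaBar \cite{babar} and Belle \cite{belle} measurements of
$\gamma^*\gamma\to\pi^0$, which extend up to $Q^2=40$ GeV$^2$, raised the
question of how broad the pion distribution amplitude (DA) $\varphi_\pi(x)$
can be. Collinear factorization \cite{erbl} predicts that
$Q^2F_{\pi\gamma\gamma^*}(Q^2)$ tends to $2f_\pi$, whereas the BaBar points
keep rising. Radyushkin \cite{rad} and Polyakov \cite{pol} related this rise
to a flat DA. With an infrared cutoff $M$ in the hard quark propagator
\cite{rad}, the form factor reads
\be
Q^2F_{\pi\gamma\gamma^*}(Q^2)=\frac{2f_\pi}{3}\,J(\kappa),\qquad
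J(\kappa)=\int_0^1dx\,\frac{\varphi_\pi(x)}{x+\kappa},\qquad
\kappa=\frac{M^2}{Q^2}.
\label{tff}
\ee
The flat amplitude $\varphi_\pi=1$ gives $J=Y$, where $Y\equiv\ln(1+Q^2/M^2)$.
Its second moment in $\xi=2x-1$ is $\xx=1/3$.

Luna and Natale \cite{ln} proposed that the quark dynamics sets a limit on
this flatness. They took the hardest normalizable solution of the
Bethe-Salpeter equation (BSE), in the interpolating form
\be
\Sigma(u)=\mu\left[1+\bar b\,\ln\left(1+u/\mu^2\right)\right]^{-\gamma},
\qquad \gamma=\frac{12}{33-2n_f}>\frac12 ,
\label{hard}
\ee
where $u$ is the Euclidean momentum squared, with $n_f=6$, $\mu=100$ MeV and
$\bar b\approx0.65$. They found numerically $\xx<0.329$, presented $J=Y$ as an
upper limit on the form factor, and obtained the end-point behavior
$(\ln 1/x)^{-\gamma/2}$. Their DA was later applied to other exclusive
processes \cite{flnp}. That no other self-energy gives a flatter DA was argued
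from the ultraviolet behavior, but it was not proved.

The value $1/3$ is also quoted as an upper limit in the Dyson-Schwinger
literature \cite{seg}, because the pointlike pion, whose DA is flat
\cite{njl}, is regarded as the extreme case. This is automatic for a concave
DA. It does not follow from positivity, since the Chernyak-Zhitnitsky
amplitude \cite{cz} has $\xx=3/7$. Recent lattice and functional calculations
\cite{rqcd,lpc,frg} determine $\xx$ with increasing precision, but they do not
address the range allowed when the self-energy is left free. We know of no
earlier derivation of that range. Here we determine its upper end in the
framework of Ref.~\cite{ln}, with no ansatz for $\Sigma$ and no assumption on
the shape or sign of the DA.

In the chiral limit the leading twist DA has the Schwinger representation
\cite{dor1,dor2}
\be
\varphi_\pi(x)=\frac1\N\int_0^\infty\frac{dL}{L}
\left[x\,G(xL,\bar xL)+\bar x\,G(\bar xL,xL)\right],\qquad
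\frac{\Sigma(u)V(u,v)}{D(u)D(v)}=\int_0^\infty d\alpha\,d\beta\,
e^{-\alpha u-\beta v}G(\alpha,\beta),
\label{da}
\ee
where $\bar x=1-x$, $D(u)=u+\Sigma^2(u)$, and $V$ is the quark-pion vertex.
The normalization is fixed by the Pagels-Stokar formula \cite{ps},
\be
\N\equiv\frac{4\pi^2f_\pi^2}{N_c}
=\int_0^\infty du\,\frac{u\Sigma}{D^2}\left(\Sigma-\frac u2\Sigma'\right),
\label{ps}
\ee
and $f_\pi=92.4$ MeV corresponds to $\N=0.1124$ GeV$^2$. We will use the
variable $t=\ln u$, with a dot for $d/dt$, and the functions
\be
\nu=-\frac{\dot\Sigma}{\Sigma},\qquad g=\frac uD,\qquad
h=1-g=\frac{\Sigma^2}{D},\qquad \psi=g\Sigma,\qquad r=\frac{\dot\psi}{\psi}.
\ee

We call a self-energy \emph{admissible} if it is positive, twice continuously
differentiable and non-increasing ($\nu\ge0$), with $\mu\equiv\Sigma(0)$ and
$\N$ finite, and with $\nu$ and $\dot\nu$ bounded. This allows the soft
$1/u$ tail, the hard tail of Eq.~(\ref{hard}), and any monotonic
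interpolation with these properties. We call a vertex admissible if it is
symmetric, gives a DA normalized by Eq.~(\ref{ps}), and obeys
\be
V(u,u)=\Sigma(u),\qquad |V(u,v)|\le\sqrt{\Sigma(u)\Sigma(v)} .
\label{vertex}
\ee
The first condition is the Goldberger-Treiman relation. The second is the
Cauchy-Schwarz inequality of a positive kernel, and it is saturated by the
geometric mean used in Refs.~\cite{ln,dor1}. It also holds for the BSE
amplitude $V=\Sigma((u+v)/2)$ whenever $\ln\Sigma$ is convex in $u$, as it is
in Eq.~(\ref{hard}).

From the definitions,
\be
\dot h=-gh(1+2\nu),\qquad r=h-(1-2h)\nu .
\label{kin}
\ee
Hence $h$ decreases strictly from $1$ to $0$. It equals $1/2$ at a single
point $u=M_E^2$, where $\Sigma(M_E^2)=M_E$ is the Euclidean constituent mass.
Equation (\ref{ps}) becomes $\N=\int dt\,\psi^2(1+\nu/2)$. Thus $\psi$ is
square integrable and, since $r$ is bounded, it vanishes at
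$t\to\pm\infty$. This removes all the boundary terms below. Integrating
$d(uh)/dt=uh^2-2\psi^2\nu$, with $uh=g\Sigma^2$, and using
$h\le\mu^2/(u+\mu^2)$, we obtain
\be
R\equiv\int_0^\infty du\,h^2=\int dt\,\Sigma^2gh=2\int dt\,\psi^2\nu\le\mu^2,
\qquad \N=\frac14\int dt\,\Sigma^2g\,(1+3g).
\label{R}
\ee

The DA involves $\Sigma$ at complex momenta, where monotonicity gives no
information. The function $J$, however, can be written with spacelike momenta
only, as observed by Dorokhov \cite{dor1} for the geometric mean. In the
appendix we derive the following form, which contains no derivatives:
\be
J(\kappa)=\frac1\N\int_0^Ydy\left[(1+\kappa)C(y)-\kappa\,C(-y)\right],\qquad
C(y)=\int dt\,g_1g_2\,\Sigma_1\,V(e^t,e^{t+y}).
\label{eucl}
\ee
The indices $1$ and $2$ refer to the points $t$ and $t+y$. Equation
(\ref{eucl}) holds whenever the integrals in Eq.~(\ref{da}) converge
absolutely in $L$ and $x$. If $\Sigma$ is known only at spacelike momenta, we
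take Eq.~(\ref{eucl}) as the definition of $J$. The second moment follows from
$J$ at large $\kappa$. With $\omega=1/(1+2\kappa)=\tanh(Y/2)$, the symmetry of
the DA gives $J=2\omega[1+\omega^2\xx+O(\omega^4)]$, that is,
\be
J=Y+\frac{Y^3}{4}\left(\xx-\frac13\right)+o(Y^3),\qquad Y\to0 .
\label{small}
\ee

Because $V$ is symmetric, the integrand in Eq.~(\ref{eucl}) is
\be
(1+\kappa)C(y)-\kappa\,C(-y)=\int dt\,g_1g_2\,V(e^t,e^{t+y})
\left[(1+\kappa)\Sigma_1-\kappa\Sigma_2\right].
\ee
The last bracket is positive for $y>0$, since $\Sigma_1\ge\Sigma_2$.
Therefore \emph{among the admissible vertices the geometric mean gives the
largest $J$ at every $\kappa$}, and by Eq.~(\ref{small}) it also gives the
largest $\xx$. It is enough to prove our limits for this vertex, which we
adopt from now on. Then
\be
C(y)=\int dt\,B(t)A(t+y),\qquad A=g\,\Sigma^{1/2},\qquad B=g\,\Sigma^{3/2}.
\label{C}
\ee

Expanding Eq.~(\ref{eucl}) to order $Y^3$ leads to the exact identity (see the
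appendix)
\be
W\equiv12\N\left(\frac13-\xx\right)=\int dt\,\psi^2\mathcal L,\qquad
\mathcal L=5r^2-\nu+\nu^2+\frac32\nu^3 .
\label{identity}
\ee
The term $-\nu$ broadens the DA, and it dominates $\mathcal L$ in the
ultraviolet for a hard self-energy. The sign of $W$ is therefore not evident.
We settle it by adding a total derivative to the integrand, which is the
classical verification method of the calculus of variations. For a constant
$\lambda$ and a function $\chi(h)$, let
\be
E_{\lambda}[\chi]=\mathcal L+\lambda\left(1+\frac\nu2\right)
+\frac1{\psi^2}\frac{d(\psi^2\chi)}{dt}
=\mathcal L+\lambda\left(1+\frac\nu2\right)+2r\chi-gh(1+2\nu)\frac{d\chi}{dh}.
\label{E}
\ee
By Eq.~(\ref{kin}) this depends only on $h$ and $\nu$. Suppose that
$E_\lambda[\chi_-]\ge0$ for $t<t_*$ and $E_\lambda[\chi_+]\ge0$ for $t>t_*$.
Multiplying by $\psi^2$ and integrating over the two half lines, we find
\be
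W+\lambda\N\ \ge\ \left[\psi^2\,(\chi_+-\chi_-)\right]_{t=t_*}.
\label{verif}
\ee
In the appendix we show that $E_\lambda\ge0$ for all $\nu\ge0$ with the
following choices:
\begin{align}
\lambda&=0: &\chi_-&=-\tfrac34-\tfrac53h\quad(h\ge\tfrac12),
&\chi_+&=-\tfrac12-\tfrac32h\quad(h\le\tfrac12),\label{c1}\\
\lambda&=\tfrac12: &\chi_-&=-\tfrac54-\tfrac32h\quad(\text{all }h),
&\chi_+&=\tfrac75\quad(\text{all }h).\label{c2}
\end{align}
For Eq.~(\ref{c1}) we take $t_*$ at $u=M_E^2$, where $\psi^2=M_E^2/4$ and
$\chi_+-\chi_-=1/3$, so that $W\ge M_E^2/12$. For Eq.~(\ref{c2}) the point
$t_*$ is arbitrary and $\chi_+-\chi_-=(53+30h)/20$. This proves our main
result. \emph{For every admissible self-energy and vertex,}
\be
\xx\ \le\ \frac13-\frac{M_E^2}{144\,\N}
=\frac13-\frac{N_cM_E^2}{576\,\pi^2f_\pi^2},
\label{main1}
\ee
\emph{and, for every spacelike momentum $u$,}
\be
\xx\ \le\ \frac38-\frac{1}{240\,\N}
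\left[53+\frac{30\,\Sigma^2(u)}{u+\Sigma^2(u)}\right]
\left[\frac{u\,\Sigma(u)}{u+\Sigma^2(u)}\right]^2 .
\label{main2}
\ee

By Eq.~(\ref{main1}), no admissible self-energy produces a flat DA or the
Chernyak-Zhitnitsky one. Equation (\ref{main2}) turns one value of the quark
mass into a numerical limit. At $u=M_E^2$, a mass $M_E=300$ MeV gives
$\xx<0.319$. A somewhat larger momentum is more restrictive. If $\Sigma=250$
MeV at $\sqrt u=500$ MeV, the two brackets in Eq.~(\ref{main2}) are $59$ and
$0.2$ GeV, and
\be
\xx<0.288 .
\label{num}
\ee
This input is only an illustration, but it has the usual size: the mass profile
fitted to $f_\pi$ in Ref.~\cite{dor1} is about $260$ MeV at that momentum. No
tail attached to such a mass, however hard, can restore a flat DA.

\emph{The number $1/3$ in Eq.~(\ref{main1}) is optimal.} Take
Eq.~(\ref{hard}) with any fixed $\gamma>1/2$, and let $\bar b\to0$, adjusting
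$\mu$ to keep $f_\pi$ fixed. We show in the appendix that $\mu^2/\N\to0$,
$M_E/\mu\to1$, and
\be
\frac13-\xx\ \sim\ \frac{M_E^2}{36\,\N},\qquad J\to Y\ \text{ at each fixed }\kappa .
\label{sharp}
\ee
The supremum of $\xx$ at the physical $f_\pi$ is therefore exactly $1/3$, and
the mass term of Eq.~(\ref{main1}) is within a factor of four of the best
possible one. In particular, $0.329$ is exceeded by self-energies with the same
functional form, exponent and $f_\pi$ as in Ref.~\cite{ln}. The limit is
approached for every $\gamma>1/2$, so the exponent alone does not determine the
flatness. For $M_E=100$ MeV the limiting formula (\ref{sharp}) gives $0.331$,
close to the numerical value of Ref.~\cite{ln}.

We now turn to the form factor. Young's inequality,
$BA\le\frac34B^{4/3}+\frac14A^4$, applied to Eq.~(\ref{C}) gives, for all $y$,
\be
C(y)\le\frac14\int dt\,\Sigma^2g\,(3g^{1/3}+g^3)
\le\min\left\{\frac{10}{9}\N,\ \N+\frac R{12}\right\}.
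\label{young}
\ee
The last step uses Eq.~(\ref{R}) and two elementary inequalities checked in the
appendix. For $y>0$ we also have
\be
C(y)-C(-y)=\int dt\,g_1g_2\sqrt{\Sigma_1\Sigma_2}\,(\Sigma_1-\Sigma_2)
\le\frac12\int dt\,(\Sigma_1^2-\Sigma_2^2)=\frac{\mu^2y}{2}.
\label{odd}
\ee
In Eq.~(\ref{eucl}) we may either discard the negative term $-\kappa C(-y)$, or
write the integrand as $C(y)+\kappa[C(y)-C(-y)]$ and use Eq.~(\ref{odd}). It
follows that, \emph{for every admissible self-energy and vertex, and for all
$Q^2$ and $M$,}
\be
Q^2F_{\pi\gamma\gamma^*}(Q^2)\le\frac{2f_\pi}{3}\ln\left(1+\frac{Q^2}{M^2}\right)
\min\left\{\frac{10}9(1+\kappa),\
1+\frac{\mu^2}{\N}\left(\frac1{12}+\frac{\kappa Y}{4}\right)\right\}.
\label{main3}
\ee
Take $M=320$ MeV, as in Ref.~\cite{ln}, and $Q^2\ge4$ GeV$^2$. The last factor
is then below $1.14$ for any self-energy, and below $1.01$ if $\mu\le100$ MeV.
By Eq.~(\ref{sharp}), no universal limit can lie below the flat curve $J=Y$.
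That curve is therefore the best possible limit to the stated accuracy. We have
not proved that the last factor in Eq.~(\ref{main3}) can be replaced by one.

For a given self-energy the flat curve is never reached asymptotically. By
Eq.~(\ref{young}), $B\in L^{4/3}$ and $A\in L^4$. Approximating them by
functions of compact support shows that $C(y)\to0$ as $y\to\infty$. Since
$\kappa Y\to0$ as well, Eq.~(\ref{eucl}) gives
\be
\lim_{Q^2\to\infty}\frac{Q^2F_{\pi\gamma\gamma^*}(Q^2)}{\ln Q^2}=0 .
\label{nolog}
\ee

For the hard solution (\ref{hard}) the rate can be found exactly. Let
$1/2<\gamma<2/3$ and $\gamma\bar b<1$, which includes the parameters of
Ref.~\cite{ln}. We show in the appendix that
\be
\varphi_\pi(x\to0)\sim K\left(\ln\frac1x\right)^{1-2\gamma},\qquad
J(\kappa\to0)\sim\frac{K\,Y^{2-2\gamma}}{2-2\gamma},\qquad
K=\frac{\mu^2}{\N\,\bar b^{2\gamma}}\,
\frac{\Gamma(1-\frac32\gamma)\,\Gamma(2\gamma-1)}{\Gamma(\frac12\gamma)} .
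\label{end}
\ee
For $n_f=6$, where $\gamma=4/7$, the DA vanishes as $(\ln1/x)^{-1/7}$ and
$Q^2F_{\pi\gamma\gamma^*}$ grows as $(\ln Q^2)^{6/7}$. The end-point exponent
differs from the value $-\gamma/2=-2/7$ of Ref.~\cite{ln}. The derivation given
there sets $\alpha=0$ in an auxiliary integral $f(\alpha)$, which diverges at
that point when $\gamma\le2/3$. This is also why its final coefficient,
proportional to $1/(3\gamma/2-1)$, is negative for $n_f=6$.

Our limits refer to the low scale at which Eq.~(\ref{da}) applies. Leading order
evolution multiplies $\xx-1/5$ by a factor between zero and one, so that an
upper limit above $1/5$ remains valid at higher scales. Equation (\ref{num})
may then be compared with the value $\xx=0.246(7)$ at $2$ GeV, which
corresponds to the lattice Gegenbauer moment $a_2=0.134(20)$ \cite{lpc}, and
with the functional QCD value $0.267$ \cite{frg}. Both lie below it.

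The results above are theorems about the quark-loop expression (\ref{da}), and
not about full QCD. As in Ref.~\cite{ln}, that expression has no quark wave
function renormalization and keeps only the $\gamma_5$ part of the pion vertex,
while Eq.~(\ref{tff}) neglects evolution. Vertices that violate
Eq.~(\ref{vertex}), such as the arithmetic mean of the two masses, are not
covered. Within this framework the limit on the pion DA no longer depends on
identifying an extreme solution of the BSE. It follows from the monotonicity of
the quark mass and the finiteness of $f_\pi$.

\section*{Appendix}

We first derive Eq.~(\ref{eucl}). Put $p=1+\kappa$ and $q=\kappa$, so that
$x+\kappa=px+q\bar x$. In the two terms of Eq.~(\ref{da}) we change variables
to the arguments $\alpha,\beta$ of $G$, with $d\alpha\,d\beta=L\,dL\,dx$. This
gives
\[
\N J=\int_0^\infty d\alpha\,d\beta\,G(\alpha,\beta)\,
\frac{\alpha}{(\alpha+\beta)^2}
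\left[\frac1{p\alpha+q\beta}+\frac1{q\alpha+p\beta}\right].
\]
For $p-q=1$ the factor multiplying $G$ equals
\[
\frac1{\alpha+\beta}\left[\frac p{q\alpha+p\beta}-\frac q{p\alpha+q\beta}\right]
=\int_0^\infty dv\left[p\int_{qv/p}^{v}du-q\int_v^{pv/q}du\right]
e^{-\alpha u-\beta v},
\]
as is seen by setting $u=sv$ and integrating first over $v$. Absolute
convergence allows us to integrate over $\alpha$ and $\beta$ first, which
restores $\Sigma(u)V(u,v)/[D(u)D(v)]$. The substitution $u=e^t$,
$v=e^{t\pm y}$, with $0<y<\ln(p/q)=Y$, gives Eq.~(\ref{eucl}).

Next we prove Eq.~(\ref{identity}). We have $\dot A=(r+\nu/2)A$,
$\dot B=(r-\nu/2)B$ and $AB=\psi^2$. Since $\nu$ and $\dot\nu$ are bounded,
the first two derivatives of $A$ and $B$ are bounded by multiples of $A$ and
$B$, so $C$ has three continuous derivatives. Write $C_n=C^{(n)}(0)$. The even
part of $C$ enters Eq.~(\ref{eucl}) with coefficient one, and the odd part with
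coefficient $1+2\kappa=\coth(Y/2)$. Hence
\[
\N J=(C_0+C_1)\,Y+\tfrac1{12}(C_1+2C_2+C_3)\,Y^3+o(Y^3).
\]
Here $C_0=\int dt\,\psi^2$, and
\begin{align*}
C_1&=\int dt\,B\dot A=\frac12\int dt\,\psi^2\nu,\qquad
C_2=-\int dt\,\dot A\dot B=-\int dt\,\psi^2\left(r^2-\frac{\nu^2}4\right),\\
C_3&=\frac12\int dt\,(\dot A\ddot B-\ddot A\dot B)
=\frac12\int dt\,\psi^2\left[\nu\dot r-r\dot\nu
-\nu\left(r^2-\frac{\nu^2}4\right)\right].
\end{align*}
Thus $C_0+C_1=\N$, and comparison with Eq.~(\ref{small}) gives
$W=-4(C_1+2C_2+C_3)$. By Eq.~(\ref{kin}),
$\nu\dot r-r\dot\nu=\nu(1+2\nu)\dot h-h\dot\nu$. Integrating the last term by
parts,
\[
\int dt\,\psi^2(\nu\dot r-r\dot\nu)
=2\int dt\,\psi^2\nu\left[rh-gh(1+\nu)(1+2\nu)\right].
\]
Collecting powers of $\nu$, we obtain
\[
W=\int dt\,\psi^2\left[8h^2-(2+12h-26h^2)\,\nu+(6-20gh)\,\nu^2
+\tfrac32\nu^3\right].
\]
The bracket equals $\mathcal L+(1+2h)r-gh(1+2\nu)$. Multiplied by $\psi^2$, its
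last two terms form the total derivative $\frac12\,d[\psi^2(1+2h)]/dt$. This
proves Eq.~(\ref{identity}).

To check Eqs.~(\ref{c1}) and (\ref{c2}), let $\chi=\chi_0-\chi_1h$ and
$\delta=1-2h$. Then $E_\lambda=c_0+c_1\nu+c_2\nu^2+\frac32\nu^3$, with
\begin{align*}
c_0&=\lambda+(2\chi_0+\chi_1)h+(5-3\chi_1)h^2,\\
c_1&=\tfrac12\lambda-1-2\chi_0+(4\chi_0+4\chi_1-10)h+(20-6\chi_1)h^2,\\
c_2&=1+5\delta^2\ge1 .
\end{align*}

(i) For $\chi_-$ in Eq.~(\ref{c1}), $c_0=h/6$ and
$c_1=\frac12-\frac{19}3h+10h^2$. Both increase for $h\ge1/2$. Hence
$E_0\ge\frac1{12}-\frac16\nu+\nu^2>0$.

(ii) For $\chi_+$ in Eq.~(\ref{c1}), $c_0=h(1+h)/2$ and $c_1=-h(6-11h)$. For
$0\le h\le1/2$,
\[
h(6-11h)^2\le\tfrac{32}{11}<3-\tfrac1{40}\le3-\delta+10\delta^2
\le(3-\delta)(1+5\delta^2)=2(1+h)c_2 .
\]
Therefore $c_1^2\le4c_0c_2$, and $E_0\ge0$.

(iii) For $\chi_-$ in Eq.~(\ref{c2}), $c_0=(1-h)^2/2$ and
$c_1=(h-\frac12)(11h-\frac72)$. If $h\ge1/2$, no coefficient is negative. If
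$h<1/2$, then $E_{1/2}\ge\frac18-\frac1{11}\nu+\nu^2>0$.

(iv) For $\chi_+=7/5$ we use Eq.~(\ref{E}) directly, with
$5r^2+\frac{14}5r\ge-\frac{49}{125}$ and $\frac32\nu(\nu-\frac14)^2\ge0$:
\[
E_{1/2}\ge-\tfrac{49}{125}+\tfrac12-\tfrac{27}{32}\nu+\tfrac74\nu^2
\ge\tfrac{27}{250}-\tfrac17\left(\tfrac{27}{32}\right)^2>0 .
\]

For Eq.~(\ref{young}) we need, on $0\le g\le1$,
\[
3g^{1/3}+g^3\le\tfrac{10}9(1+3g),\qquad
3g^{1/3}+g^3\le1+3g+\tfrac13h .
\]
We use $3g^{1/3}\le2c+g/c^2$, valid for any $c>0$. In the first inequality,
$c=5/9$ works for $g\le3/10$, where $g^2\le7/75$. For $g\ge3/10$, the choice
$c=3/4$ reduces it to $g^3-\frac{14}9g+\frac7{18}\le0$. In the second
inequality, $c=2/3$ works for $g\le1/2$, where $g^2\le5/12$. For $g\ge1/2$, the
choice $c=1$ reduces it to $g^3-\frac53g+\frac23\le0$. Both cubics are convex,
and they are non-positive at the two ends of their intervals.

We now prove Eq.~(\ref{sharp}). For Eq.~(\ref{hard}) we have
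$0\le\nu\le\gamma\bar b$. As $\bar b\to0$ at fixed $z=u/\mu^2$,
$\Sigma/\mu\to1$ and $h\to1/(1+z)$. Hence $M_E/\mu\to1$, and Fatou's lemma
gives $\N/\mu^2\to\infty$. Since $\psi^2dt=gh\,du$ and $h\le1/(1+z)$, dominated
convergence gives
\[
\frac R{\mu^2}\to1,\qquad
\frac1{\mu^2}\int dt\,\psi^2h^2\to\int_0^\infty\frac{z\,dz}{(1+z)^4}=\frac16 .
\]
Moreover $\mathcal L=5h^2-\nu+O(\bar b\,(h+\nu))$, while
$\int dt\,\psi^2h\le R$ and $\int dt\,\psi^2\nu=R/2$. Therefore
$W/\mu^2\to\frac56-\frac12=\frac13$, which is the first statement. For the
second, note that $|\dot A|\le(h+\frac32\nu)A$ and
$B(t)\le e^{k|y|}B(t+y)$, with $k$ independent of $\bar b\le1$. It follows that
$|C'(y)|\le\frac74Re^{k|y|}$. As $C(0)=\N-R/4$ and $R/\N\to0$, we have
$C(y)/\N\to1$ uniformly for bounded $y$. Equation (\ref{eucl}) then gives
$J\to Y$.

Finally we derive Eq.~(\ref{end}), keeping the full denominator $D$. Let
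$w=1+\bar b\ln(1+z)$. For $\mathrm{Re}\,z\ge0$ we have $\mathrm{Re}\,w\ge1$,
so a zero of $D$, which satisfies $z=-w^{-2\gamma}$, would have $|z|\le1$. This
implies $|\arg(1+z)|\le\pi/4$ and
$|\arg w^{-2\gamma}|\le\gamma\bar b\,\pi/2<\pi/2$. Then $\mathrm{Re}\,z<0$,
which is a contradiction. There are no zeros at large $|z|$ with
$|\arg z|\le3\pi/4$ either. By compactness, $\Sigma^s/D$ is analytic in a
sector $|\arg(z+\epsilon)|\le\pi/2+\epsilon$, for some $\epsilon>0$.

Let $\sigma_s$, with $s=1/2$ or $3/2$, be the inverse Laplace transform of
$\Sigma^s/D$. Moving the inversion contour to the boundary of the sector shows
that $\sigma_s(\alpha)$ decays exponentially at large $\alpha$. At small
$\alpha$ we put $u=\zeta/\alpha$, and integrate along the rays
$\arg\zeta=\pm(\pi/2+\epsilon)$, $|\zeta|\ge1$, joined by the unit arc. On this
contour $\Sigma(\zeta/\alpha)/\Sigma(1/\alpha)$ is bounded and tends to one, so
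dominated convergence gives
\[
\sigma_s(\alpha)=\frac1{2\pi i}\int d\zeta\,
\frac{e^\zeta\,\Sigma^s(\zeta/\alpha)}{\zeta+\alpha\Sigma^2(\zeta/\alpha)}
\sim\Sigma^s(1/\alpha),\qquad\alpha\to0 .
\]
Define $\tilde A(t)=\sigma_{1/2}(e^{-t})$ and $\tilde B(t)=\sigma_{3/2}(e^{-t})$,
and let $\tilde C$ be their correlation, as in Eq.~(\ref{C}). Since
$G(\alpha,\beta)=\sigma_{3/2}(\alpha)\sigma_{1/2}(\beta)$, Eq.~(\ref{da}) reads
\[
\N\varphi_\pi(x)=\bar x\,\tilde C(y)+x\,\tilde C(-y),\qquad y=\ln(\bar x/x).
\]

The pairs $(A,B)$ and $(\tilde A,\tilde B)$ are bounded and decay at least
exponentially as $t\to-\infty$. As $t\to+\infty$ both behave as
$(\Sigma_0^{1/2}t^{-\gamma/2},\,\Sigma_0^{3/2}t^{-3\gamma/2})$, with
$\Sigma_0=\mu\bar b^{-\gamma}$. In particular $\tilde A\in L^4$ and
$\tilde B\in L^{4/3}$, so that $\tilde C$ is bounded and Eq.~(\ref{da})
converges absolutely. At large $y$ the region $t<0$ contributes
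$O(y^{-\gamma/2})$ to $C$ and $\tilde C$. This is $o(y^{1-2\gamma})$ because
$\gamma<2/3$. In the region $t>0$ we put $t=y\tau$, and dominated convergence
gives
\[
C(y)\sim\tilde C(y)\sim\Sigma_0^2\,y^{1-2\gamma}
\int_0^\infty\frac{d\tau}{\tau^{3\gamma/2}(1+\tau)^{\gamma/2}}
=\N K\,y^{1-2\gamma}.
\]
The integral converges precisely for $1/2<\gamma<2/3$. This proves the first
relation in Eq.~(\ref{end}). The second follows from Eq.~(\ref{eucl}), where
the terms proportional to $\kappa$ are $O(\kappa Y)$.

\begin{thebibliography}{99}
\bibitem{babar} B. Aubert \emph{et al.} (BaBar Collaboration),
Phys. Rev. D \textbf{80}, 052002 (2009).
\bibitem{belle} S. Uehara \emph{et al.} (Belle Collaboration),
Phys. Rev. D \textbf{86}, 092007 (2012).
\bibitem{erbl} G. P. Lepage and S. J. Brodsky, Phys. Rev. D \textbf{22}, 2157
(1980); A. V. Efremov and A. V. Radyushkin, Phys. Lett. B \textbf{94}, 245 (1980).
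\bibitem{rad} A. V. Radyushkin, Phys. Rev. D \textbf{80}, 094009 (2009).
\bibitem{pol} M. V. Polyakov, JETP Lett. \textbf{90}, 228 (2009).
\bibitem{ln} E. G. S. Luna and A. A. Natale, arXiv:1410.8002.
\bibitem{flnp} D. A. Fagundes, E. G. S. Luna, A. A. Natale and M. Pel\'aez,
J. Phys. G \textbf{47} (2020), arXiv:1805.01295.
\bibitem{seg} J. Segovia \emph{et al.}, Phys. Lett. B \textbf{731}, 13 (2014),
arXiv:1311.1390.
\bibitem{njl} E. Ruiz Arriola and W. Broniowski,
Phys. Rev. D \textbf{66}, 094016 (2002).
\bibitem{cz} V. L. Chernyak and A. R. Zhitnitsky,
Phys. Rep. \textbf{112}, 173 (1984).
\bibitem{rqcd} G. S. Bali \emph{et al.} (RQCD Collaboration),
JHEP \textbf{08}, 065 (2019); Addendum, JHEP \textbf{11}, 037 (2020).
\bibitem{lpc} J.-H. Wang \emph{et al.} (Lattice Parton Collaboration),
arXiv:2612.31533.
\bibitem{frg} L. Chang, W.-j. Fu, C. Huang, J. M. Pawlowski and Y.-y. Tan,
arXiv:2607.04871.
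\bibitem{dor1} A. E. Dorokhov, JETP Lett. \textbf{77}, 63 (2003),
arXiv:hep-ph/0212156.
\bibitem{dor2} A. E. Dorokhov, arXiv:1003.4693.
\bibitem{ps} H. Pagels and S. Stokar, Phys. Rev. D \textbf{20}, 2947 (1979).
\end{thebibliography}

\end{document}
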